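\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cent}{\mathbf C}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathcal Q}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Zeros and Roots of Unity on Large Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Miller's conjectured bound for columns of character tables: on a larger than average conjugacy class of a finite solvable group, the proportion of irreducible characters whose value is zero or a root of unity can be arbitrarily close to $2/5$. We also prove the conjectured bound $1/2$ for groups of odd order, and we show that $2/5$ is the optimal bound in arbitrary finite groups under a condition on the field of the class.
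\end{abstract}

\maketitle

\section{Introduction}

For an element $g$ of a finite group $G$ with $k(G)$ conjugacy classes, put
\[
\kappa(g)=\frac{1}{k(G)}\bigl|\{\chi\in\Irr(G):\chi(g)=0\text{ or }\chi(g)\text{ is a root of unity}\}\bigr|.
\]
Call the class of $g$ \emph{large} if it has at least average size, that is, if $|\Cent_G(g)|\leq k(G)$. Gallagher proved that $\kappa(g)>1/3$ on every large class \cite{Gallagher}. Miller showed that the greatest lower bound lies in $[1/3,1/2]$ and conjectured that it is $1/2$ \cite[Question 2 and Conjecture 1]{Miller}. He verified the bound $1/2$ for nilpotent groups and for several families of simple groups. He also made the analogous conjecture for rows. That statement was proved for groups with a Sylow tower by Moret\'o and Navarro \cite{MoretoNavarro}, disproved in general by Navarro and Sambale \cite{NavarroSambale}, and proved for all solvable groups by Bian and Yang \cite{BianYang}. We settle the conjecture for columns. Unlike the one for rows, it fails among solvable groups.

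\begin{theorem}\label{thm:main}
Let $m\geq4$ be a power of $2$. There are a solvable group $G$ of order $400m^2$ and an element $g\in G$ such that $|\Cent_G(g)|<k(G)$ and
\[
\kappa(g)=\frac{4m+19}{10m+15}.
\]
In particular, $\kappa(g)<1/2$ for $m\geq16$, and $\kappa(g)\to2/5$ as $m\to\infty$.
\end{theorem}

In a solvable group, any such failure requires a dihedral section.

\begin{theorem}\label{thm:solvable}
Let $g$ lie in a large class of a finite solvable group $G$. Suppose that $G$ has no dihedral section of order $2p$ for any prime $p\geq5$ dividing the order of $g$. Then
\[
\kappa(g)>\frac12.
\]
In particular, this holds for every large class of a group of odd order.
\end{theorem}

Theorem~\ref{thm:field} shows that $2/5$ is the exact infimum over a family of large classes, in arbitrary finite groups, that includes our examples and all real large classes. We do not determine the infimum over all large classes, which now lies in $[1/3,2/5]$.

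Our method comes from Bian and Yang \cite{BianYang}. They replace the terms of an induced character value by nonnegative integers. The resulting sum $\rho$ has the same average along a row as $|\chi|^2$, and $\rho\leq1$ forces the value to be zero or a root of unity. We build such integer weights along a column. The construction breaks down only at dihedral sections, and Theorem~\ref{thm:main} exploits this.

Notation for characters follows \cite{Isaacs}. In particular, $\Irr(G\mid\theta)$ is the set of irreducible characters of $G$ lying over $\theta$, and $G_\theta$ is the stabilizer of $\theta$. Euler's function is $\varphi$. For $\alpha$ in a cyclotomic field, $\m(\alpha)$ is the average of the Galois conjugates of $|\alpha|^2$. If the $a_i$ and $\sum a_i|\alpha_i|^2$ are rational, then $\sum a_i|\alpha_i|^2=\sum a_i\m(\alpha_i)$.

The \emph{weight} $w(\alpha)$ of a cyclotomic integer is $0$ if $\alpha=0$, is $1$ if $\alpha$ is a root of unity, and is $2$ otherwise. It is immediate that
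\begin{equation}\label{eq:sub}
w(\alpha+\beta)\leq w(\alpha)+w(\beta),\qquad w(\alpha\beta)\leq w(\alpha)w(\beta).
\end{equation}

We begin with the behavior of weights under induction.

\section{Weights and induction}

As in \cite{Miller}, the arithmetic input is a lemma of Cassels \cite[Lemma 3]{Cassels}: a cyclotomic integer $\alpha$ with $\m(\alpha)<2$ is a sum of at most two roots of unity.

\begin{lemma}\label{lem:cassels}
Let $\alpha$ be a cyclotomic integer with $w(\alpha)>\m(\alpha)$. Then $\alpha=\xi_1+\xi_2$ for roots of unity $\xi_1,\xi_2$. The order $d$ of $\xi_1/\xi_2$ is at least $5$ and is a product of an odd number of distinct primes, and
\[
\m(\alpha)=2-\frac{2}{\varphi(d)}.
\]
Moreover, $\alpha$ is an algebraic unit, and $\cos(2\pi/q)\in\mathbb Q(|\alpha|^2)$ for some prime $q\geq5$.
\end{lemma}

\begin{proof}
We must have $w(\alpha)=2$ and $\m(\alpha)<2$, so $\alpha=\xi_1+\xi_2$. With $\varepsilon=\xi_1/\xi_2$ we get $|\alpha|^2=2+\varepsilon+\varepsilon^{-1}$. Hence $\m(\alpha)=2+2\mu(d)/\varphi(d)$, where $\mu$ is the M\"obius function, and so $\mu(d)=-1$. Also $d\neq2,3$, since $w(\alpha)=2$. Thus $d$ has a prime factor $q\geq5$, and $\cos(2\pi/q)\in\mathbb Q(\varepsilon+\varepsilon^{-1})$. Finally, $-\varepsilon$ has order $2d$ if $d$ is odd and $d/2$ if $d$ is even. This order has at least two distinct prime factors, so $1+\varepsilon$ is a unit.
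\end{proof}

A \emph{quadruple} $\Q=(G,M,\zeta,g)$ consists of a finite group $G$, a normal subgroup $M$, a linear character $\zeta$ of a subgroup $Z\leq\mathbf Z(G)\cap M$, and an element $g\in M$. For $\chi\in\Irr(G\mid\zeta)$, let $e_\chi$ be the common multiplicity of the irreducible constituents of $\chi_M$. Then $\chi(g)/e_\chi$ is a cyclotomic integer, and we put
\[
R(\Q)=\sum_{\chi\in\Irr(G\mid\zeta)}e_\chi^2\,w\bigl(\chi(g)/e_\chi\bigr),\qquad
S(\Q)=\sum_{\chi\in\Irr(G\mid\zeta)}|\chi(g)|^2.
\]
If $D/Z=\Cent_{G/Z}(gZ)$, then column orthogonality gives
\begin{equation}\label{eq:S}
S(\Q)=\frac1{|Z|}\sum_{z\in Z}\overline{\zeta(z)}\sum_{\chi\in\Irr(G)}\chi(gz)\overline{\chi(g)}
=\frac1{|Z|}\sum_{t\in D}\overline{\zeta([g,t])}.
\end{equation}
The last summand is a linear character of $D$. Hence $S(\Q)$ is $0$ or $|D:Z|$.

Now let $N\triangleleft G$ with $Z\leq N\leq M$, and put
\[
H/N=\Cent_{G/N}(gN),\qquad L=N\langle g\rangle,\qquad \Q_0=(H,L,\zeta,g).
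\]
Every $g$-invariant $\theta\in\Irr(N\mid\zeta)$ extends to $L$, and we fix an extension $\hat\theta$. Call such a $\theta$ \emph{good} if $\hat\theta$ is $H_\theta$-invariant. This does not depend on the extension, because $H$ fixes every character of $L/N$. Let $\Theta$ be a set of representatives for the $H$-orbits of good characters. For $\theta\in\Theta$, put
\[
\eta_\theta=\sum_t\hat\theta^{\,t}(g),
\]
where $t$ runs over a right transversal for $H_\theta$ in $H$.

\begin{lemma}\label{lem:induction}
In this situation,
\begin{equation}\label{eq:Q0}
R(\Q_0)=\sum_{\theta\in\Theta}|H_\theta:N|\,w(\eta_\theta),\qquad
S(\Q)=S(\Q_0)=\sum_{\theta\in\Theta}|H_\theta:N|\,|\eta_\theta|^2.
\end{equation}
Suppose further that $R(\Q^*)\leq S(\Q^*)$ for every quadruple $\Q^*=(G^*,M^*,\zeta^*,g^*)$ admitting an embedding $G^*/Z^*\to G/N$ that takes $g^*Z^*$ to $gN$. Then $R(\Q)\leq R(\Q_0)$.
\end{lemma}

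\begin{proof}
Since $D\leq H$, equation \eqref{eq:S} gives $S(\Q)=S(\Q_0)$. Let $\tau\in\Irr(L\mid\zeta)$, and let $\eta$ be the sum of its distinct $H$-conjugates. Each $\xi\in\Irr(H\mid\tau)$ satisfies $\xi_L=e_\xi\eta$, and
\[
\sum_{\xi\in\Irr(H\mid\tau)}e_\xi^2=[\tau^H,\tau^H]=|H_\tau:L|.
\]
Suppose that $\eta(g)\neq0$, and choose $\tau$ in its orbit so that $\tau(g)\neq0$. Then $\theta=\tau_N$ is irreducible, because $gN$ generates $L/N$. If $t\in H_\theta$, then $\tau^t=\gamma\tau$ with $\gamma\in\Irr(L/N)$. This gives $\gamma\eta=\eta$, so $\gamma(g)=1$ and $\gamma$ is principal. Hence $\theta$ is good. Conversely, the $|L:N|$ extensions of a character $\theta\in\Theta$ lie in distinct $H$-orbits. Each has stabilizer $H_\theta$, and its orbit sum at $g$ is $\eta_\theta$ times a root of unity. This proves \eqref{eq:Q0}.

Let $\chi\in\Irr(G\mid\zeta)$. For an irreducible constituent $\theta$ of $\chi_N$, let $\chi_\theta\in\Irr(G_\theta\mid\theta)$ be the Clifford correspondent. The formula for induced characters reads
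\[
\chi(g)=\sum_\theta\chi_\theta(g),
\]
where $\theta$ runs over the $g$-invariant constituents. Fix one of them and put $\psi=\chi_\theta$. We have $\psi_L=\hat\theta\beta_\psi$ for a unique character $\beta_\psi$ of $L/N$. The $H$-orbit of $\theta$ therefore contributes $\beta_\psi(g)\sum_t\hat\theta^{\,t}(g)$, with $t$ running over a right transversal for $H_\theta$ in $H$.

If $\theta$ is not good, some $t\in H_\theta$ multiplies $\hat\theta$ by a nonprincipal $\gamma\in\Irr(L/N)$. Since $t$ fixes $\psi_L$, we get $\gamma\beta_\psi=\beta_\psi$ and hence $\beta_\psi(g)=0$. Writing $\Theta(\chi)$ for the set of members of $\Theta$ under $\chi$, we obtain
\begin{equation}\label{eq:value}
\chi(g)=\sum_{\theta\in\Theta(\chi)}\eta_\theta\,\beta_{\chi_\theta}(g).
\end{equation}

Fix $\theta\in\Theta$. For $\psi\in\Irr(G_\theta\mid\theta)$, let $e_\psi$ be the multiplicity of an irreducible constituent $\tau$ of $\psi_{M_\theta}$. The characters $\chi=\psi^G$ and $\tau^M$ are irreducible, and no constituent of $\chi_{G_\theta}-\psi$ lies over $\theta$. Hence
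\[
e_\chi=[\chi_M,\tau^M]=[\chi_{M_\theta},\tau]=e_\psi.
\]

By \cite[Theorem 11.28]{Isaacs}, the character triple $(G_\theta,N,\theta)$ is isomorphic to a triple $(G^*,Z^*,\zeta^*)$ with $Z^*$ central. Let $M^*$, $L^*$ and $g^*Z^*$ correspond to $M_\theta$, $L$ and $gN$. An isomorphism of triples respects inner products, restriction, and multiplication by characters of the quotient. Thus $e_{\psi^*}=e_\psi$ and $(\psi^*)_{L^*}=\hat\theta^*\beta_\psi^*$, where $\hat\theta^*$ is linear. In particular, $\psi^*(g^*)$ is $\beta_\psi(g)$ times a root of unity, and $\beta_\psi(g)/e_\psi$ is a cyclotomic integer. The hypothesis and \eqref{eq:S} now give
\begin{equation}\label{eq:branch}
\sum_{\psi\in\Irr(G_\theta\mid\theta)}e_\psi^2\,w\bigl(\beta_\psi(g)/e_\psi\bigr)=R(\Q^*)\leq S(\Q^*)\leq|H_\theta:N|.
\end{equation}

Finally, define the nonnegative integer
\[
\rho(\chi)=\sum_{\theta\in\Theta(\chi)}w(\eta_\theta)\,w\bigl(\beta_{\chi_\theta}(g)/e_\chi\bigr).
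\]
By \eqref{eq:sub} and \eqref{eq:value}, we have $w(\chi(g)/e_\chi)\leq\rho(\chi)$. The Clifford correspondence and \eqref{eq:branch} yield
\[
R(\Q)\leq\sum_{\chi}e_\chi^2\rho(\chi)\leq\sum_{\theta\in\Theta}|H_\theta:N|\,w(\eta_\theta)=R(\Q_0).\qedhere
\]
\end{proof}

\section{Solvable groups}

Lemma~\ref{lem:induction} will reduce Theorem~\ref{thm:solvable} to a statement about orbit sums on a single chief factor. There the integer weight comes from a quadratic form of type $A$. Such forms were used by K\"ulshammer and Wada to bound the number of characters in a block \cite{KW}.

\begin{lemma}\label{lem:orbits}
Let a finite group $W$ act irreducibly on an elementary abelian $p$-group $V$, and let $u\in V$. If $p\geq5$ and $u\neq1$, assume that $u$ is not $W$-conjugate to $u^{-1}$. For each $W$-orbit $O$ on $\Irr(V)$, put $\eta_O=\sum_{\lambda\in O}\lambda$. Then
\[
\sum_O\frac{w(\eta_O(u))}{|O|}\leq\sum_O\frac{|\eta_O(u)|^2}{|O|}.
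\]
\end{lemma}

\begin{proof}
For $a,b\in V$, orthogonality in $V$ gives
\begin{equation}\label{eq:orth}
\sum_O\frac{\eta_O(a)\overline{\eta_O(b)}}{|O|}=\frac{|V|}{|W|}\,\bigl|\{t\in W:b^t=a\}\bigr|.
\end{equation}
In particular, the right side $s$ of the required inequality is rational. So we are done if $w(\eta_O(u))\leq\m(\eta_O(u))$ for all $O$.

Suppose that this fails for some $O$. Then $u\neq1$ and $W$ acts nontrivially. Let $\varepsilon$ be a primitive $p$th root of unity. Since $\eta_O(u)\in\mathbb Q(\varepsilon)$, Lemma~\ref{lem:cassels} shows that $p\geq5$ and that $\varepsilon+\varepsilon^{-1}\in\mathbb Q(|\eta_O(u)|^2)$. If $u$ is conjugate to $u^k$, then the automorphism $\varepsilon\mapsto\varepsilon^k$ fixes $\eta_O(u)$, so $k\equiv\pm1\pmod p$. By hypothesis, it follows that $u,u^2,\ldots,u^{p-1}$ are pairwise nonconjugate.

For any orbit $O$ and any $i\in\mathbb F_p$, let $n_i(O)$ be the number of $\lambda\in O$ with $\lambda(u)=\varepsilon^i$. Fourier inversion gives
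\[
n_i(O)-n_j(O)=\frac1p\sum_{k=1}^{p-1}(\varepsilon^{-ik}-\varepsilon^{-jk})\,\eta_O(u^k).
\]
For $i\neq j$, we deduce from \eqref{eq:orth} that
\begin{equation}\label{eq:edge}
\sum_O\frac{(n_i(O)-n_j(O))^2}{|O|}=\frac{s}{p^2}\sum_{k=1}^{p-1}|\varepsilon^{-ik}-\varepsilon^{-jk}|^2=\frac{2s}{p}.
\end{equation}

Let $r$ be a primitive root modulo $p$, and arrange $\mathbb F_p$ on a cycle in the order
\[
0,\ 1,\ r,\ r^2,\ \ldots,\ r^{p-2}.
\]
Summing over the $p$ edges $\{i,j\}$ of this cycle, put
\[
\rho(O)=\frac12\sum_{\{i,j\}}(n_i(O)-n_j(O))^2.
\]
The successive differences add up to zero, so $\rho(O)$ is a nonnegative integer. By \eqref{eq:edge}, we have $\sum_O\rho(O)/|O|=s$. It remains to show that $w(\eta_O(u))\leq\rho(O)$.

If $\rho(O)=0$, then the $n_i(O)$ are all equal and $\eta_O(u)=0$.

If $\rho(O)=1$, then exactly two successive differences are nonzero, and they are $1$ and $-1$. Hence $i\mapsto n_i(O)$ is a constant plus or minus the indicator function of an arc not containing $0$, say
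\[
I=\{r^a,r^{a+1},\ldots,r^{a+l-1}\},\qquad 1\leq l\leq p-1.
\]
The character $\prod_{\lambda\in O}\lambda$ is $W$-invariant and hence principal. Evaluating it at $u$, we find that in $\mathbb F_p$
\[
0=\sum_i i\,n_i(O)=\pm\sum_{i\in I}i=\pm r^a\,\frac{r^l-1}{r-1}.
\]
Thus $l=p-1$, and $\eta_O(u)=\pm1$.
\end{proof}

\begin{lemma}\label{lem:solvable}
Let $\Q=(G,M,\zeta,g)$ be a quadruple. Suppose that $G/Z$ is solvable and has no dihedral section of order $2p$ for any prime $p\geq5$ dividing the order of $gZ$. Then $R(\Q)\leq S(\Q)$.
\end{lemma}

\begin{proof}
We argue by induction on $|G:Z|$. After factoring out $\ker\zeta$, we may assume that $\zeta$ is faithful. If $M=Z$, then $\chi(g)/e_\chi=\zeta(g)$ for all $\chi$, and equality holds. Otherwise choose a chief factor $V=N/Z$ of $G$ with $N\leq M$. It is an elementary abelian $p$-group for some prime $p$. By induction and Lemma~\ref{lem:induction}, it suffices to prove that $R(\Q_0)\leq S(\Q_0)$. This holds by induction if $H<G$, so assume that $gN$ is central in $G/N$.

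If $\Theta$ is empty, there is nothing to prove. If $\Theta=\{\theta\}$, then $|\eta_\theta|^2$ is rational by \eqref{eq:S} and \eqref{eq:Q0}, and Lemma~\ref{lem:cassels} gives $w(\eta_\theta)\leq|\eta_\theta|^2$. We may therefore choose distinct $\theta_1,\theta_2\in\Theta$.

If $N$ were nonabelian, then $\mathbf Z(N)=Z$ and $N'\leq Z$. Every member of $\Lambda=\Irr(N\mid\zeta)$ would then vanish outside $Z$, forcing $|\Lambda|=1$. So $N$ is abelian, and $\Irr(V)$ acts regularly on $\Lambda$ by multiplication.

Put $K=\Cent_G(V)$. The fixed points of $g$ in $\Irr(V)$ form a $G$-submodule containing the nonprincipal character $\theta_1\overline{\theta_2}$, so $g\in K$. The group $K$ acts on $\Lambda$ by translations, and these translations form a $G$-submodule of $\Irr(V)$. Since $G$ is not transitive on $\Lambda$, this submodule is trivial. Hence $K$ fixes $\theta_1$ and $\theta_2$. As they are good, $K$ also fixes their linear extensions to $L$. The normal subgroup $[L,K]\leq N$ therefore lies in the kernel of $\theta_1\overline{\theta_2}$, and so $[L,K]\leq Z$.

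Thus $G/K$ acts on both $\Lambda$ and the coset $gN/Z$. We claim that it has a fixed point in each. This is clear if $K=G$. Otherwise let $J/K$ be a chief factor of $G$. Then $J$ fixes no nonidentity element of $V$ or of $\Irr(V)$, so $J/K$ is a $q$-group for a prime $q\neq p$. Both sets have $|V|$ elements, so $J$ has a fixed point in each. These fixed points are unique, and the claim follows.

Let $\theta_0$ and $g_0Z$ be fixed by $G$, and write $g=g_0u$ with $u\in N$. The formula $\nu(t)=\zeta(g_0^{-1}tg_0t^{-1})$ defines a linear character of $G$. Every $\theta=\theta_0\lambda\in\Lambda$, where $\lambda\in\Irr(V)$, is $g$-invariant, and
\begin{equation}\label{eq:twist}
\hat\theta^{\,t}(g)=\hat\theta(g_0)\,\theta_0(u)\,\nu(t)\,\lambda^t(u)\qquad(t\in G).
\end{equation}
In particular, $\theta$ is good if and only if $\nu$ is trivial on $G_\theta=G_\lambda$.

Suppose that $\nu\neq1_G$, and let $\theta\in\Theta$. The values of $\nu$ on a transversal for $G_\theta$ add up to zero. By \eqref{eq:twist}, $\eta_\theta$ is then divisible by $1-e^{2\pi i/p}$, so it is not an algebraic unit. Lemma~\ref{lem:cassels} gives $w(\eta_\theta)\leq\m(\eta_\theta)$. Since $S(\Q_0)$ is rational, \eqref{eq:Q0} gives $R(\Q_0)\leq S(\Q_0)$.

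Suppose finally that $\nu=1_G$, and use bars for images in $G/Z$. Every $\theta=\theta_0\lambda$ is good, and $\eta_\theta$ is a root of unity times $\eta_O(\bar u)$, where $O$ is the orbit of $\lambda$. Also $|G_\theta:N|=|G:N|/|O|$. By \eqref{eq:Q0} and Lemma~\ref{lem:orbits}, we are done unless $p\geq5$ and some $\bar t\in G/Z$ inverts $\bar u\neq1$. In that case $\langle\bar u,\bar t\rangle/\langle\bar t^{\,2}\rangle$ is dihedral of order $2p$. Moreover, $\bar g=\bar g_0\bar u$ commutes with its conjugate $\bar g_0\bar u^{-1}$, and their quotient has order $p$. So $p$ divides the order of $\bar g$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $b$ be the number of $\chi\in\Irr(G)$ with $w(\chi(g))=2$. Apply Lemma~\ref{lem:solvable} with $M=G$ and $Z=1$. Since the principal character contributes $1$, we get
\[
1+2b\leq\sum_{\chi\in\Irr(G)}w(\chi(g))\leq|\Cent_G(g)|\leq k(G).
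\]
Hence $\kappa(g)=1-b/k(G)>1/2$. A group of odd order has no dihedral section and is solvable by the Feit--Thompson theorem, which gives the last assertion.
\end{proof}

\section{Wreath products}

The inequality of Lemma~\ref{lem:orbits} fails for an involution inverting a group of order $5$. The corresponding column of the dihedral group of order $10$ is
\[
1,\qquad 1,\qquad \frac{-1+\sqrt5}{2},\qquad \frac{-1-\sqrt5}{2}.
\]
Its total weight is $6$, while the centralizer has order $5$. This is not yet a counterexample, because a third of the weight lies on roots of unity. We use a wreath product to add the roots of unity in pairs, while each of the other values remains a single term.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
B=\langle v,c\mid v^5=c^m=1,\ c^{-1}vc=v^{-1}\rangle.
\]
Then $B'=\langle v\rangle$, and $\langle v,c^2\rangle$ is abelian of index $2$. So $B$ has $m$ linear characters and $m$ irreducible characters of degree $2$. The linear characters take the value $1$ at $v$, and their values at $c$ are the $m$th roots of unity. Each character of degree $2$ vanishes at $c$ and takes one of the values $(-1\pm\sqrt5)/2$ at $v$.

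Let $U=B\wr C_2$, and let $h=(c,v)$ in the base group. Since $c$ and $v$ are not conjugate in $B$,
\[
|\Cent_U(h)|=|\Cent_B(c)|\,|\Cent_B(v)|=\frac52m^2.
\]
The irreducible characters of $U$ are the two extensions of each $\alpha\times\alpha$ with $\alpha\in\Irr(B)$, and the characters $(\alpha\times\beta)^U$ for unordered pairs of distinct $\alpha,\beta\in\Irr(B)$. Thus
\[
k(U)=4m+\binom{2m}{2}=2m^2+3m.
\]
An extension of $\alpha\times\alpha$ takes the value $\alpha(c)\alpha(v)$ at $h$, which is zero or a root of unity. For the other characters,
\[
(\alpha\times\beta)^U(h)=\alpha(c)\beta(v)+\beta(c)\alpha(v).
\]

If $\alpha$ and $\beta$ are both nonlinear, this value is zero. If exactly one is linear, it is a root of unity times $(-1\pm\sqrt5)/2$ and has weight $2$. There are $m^2$ such pairs. If both are linear, it equals $\alpha(c)(1+\varepsilon)$, where $\varepsilon=\beta(c)/\alpha(c)$. Here $|1+\varepsilon|\neq1$, since $\varepsilon$ does not have order $3$. So the value has weight $2$ except for the $m/2$ pairs with $\varepsilon=-1$. The number of values of weight $2$ at $h$ is therefore
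\[
m^2+\binom m2-\frac m2=\frac32m^2-m.
\]

Now let $G=U\times D_8$ and $g=(h,y)$, where $y$ is a noncentral element of the dihedral group $D_8$ of order $8$. The centralizer of $y$ has order $4$. Four irreducible characters of $D_8$ take the values $\pm1$ at $y$, and the fifth vanishes there. Hence $G$ is solvable of order $400m^2$,
\[
|\Cent_G(g)|=10m^2<10m^2+15m=k(G),
\]
and exactly $6m^2-4m$ values at $g$ have weight $2$. Consequently
\[
\kappa(g)=1-\frac{6m^2-4m}{10m^2+15m}=\frac{4m+19}{10m+15}.\qedhere
\]
\end{proof}

For $m=16$ we have $k(G)=2800$ and $|\Cent_G(g)|=2560$, and $1472$ of the values at $g$ are neither zero nor roots of unity. Each of these groups is an extension of $C_5\times C_5$ by a $2$-group, so it has a Sylow tower and all of its irreducible characters are monomial.

\section{Arbitrary groups}

Let $\mathbb Q(g)$ be the field generated by the values $\chi(g)$ with $\chi\in\Irr(G)$. In the examples above, $\mathbb Q(g)$ is contained in $\mathbb Q(e^{2\pi i/m},\sqrt5)$. They therefore satisfy the hypothesis of the next theorem, and they show that its constant is best possible.

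\begin{theorem}\label{thm:field}
Let $g$ lie in a large class of a finite group $G$. Suppose that $\mathbb Q(g)$ contains no root of unity of prime order $p\geq5$. Then
\[
\kappa(g)>\frac25.
\]
\end{theorem}

\begin{proof}
Let $n$ be a multiple of $35|G|$ such that $E=\mathbb Q(e^{2\pi i/n})$ contains all the roots of unity $\xi_1,\xi_2$ that Lemma~\ref{lem:cassels} attaches to values at $g$. Write $n=n_1n_2$, where $n_2$ is the largest divisor prime to $6$. Then
\[
\Gamma=\Gal(E/\mathbb Q)=\Gamma_1\times\Gamma_2,\qquad\Gamma_i=(\mathbb Z/n_i\mathbb Z)^\times.
\]
For $\alpha\in E$ and $\omega\in\Irr(\Gamma)$, put
\[
\m_\omega(\alpha)=\Bigl|\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\overline{\omega(\sigma)}\,\sigma(\alpha)\Bigr|^2.
\]
Parseval's identity gives $\sum_\omega\m_\omega(\alpha)=\m(\alpha)$. Let $\Delta=\Gal(E/\mathbb Q(g))$ and $X=\Irr(\Gamma/\Delta)$. By column orthogonality, $\sum_\chi\sigma(\chi(g))\overline{\tau(\chi(g))}$ equals $|\Cent_G(g)|$ if $\sigma\Delta=\tau\Delta$, and is zero otherwise. Hence
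\begin{equation}\label{eq:frame}
\sum_{\chi\in\Irr(G)}\m_\omega(\chi(g))=
\begin{cases}
|\Cent_G(g)|/|X|&\text{if }\omega\in X,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Writing $\omega_2$ for the restriction of $\omega$ to $\Gamma_2$, define
\[
a(\omega)=
\begin{cases}
0&\text{if $\omega_2$ is principal,}\\
2/5&\text{if $\omega_2$ is the quadratic character modulo $5$,}\\
3/14&\text{if $\omega_2$ is one of the two cubic characters modulo $7$,}\\
1/6&\text{otherwise,}
\end{cases}
\]
and put $\delta(\alpha)=\sum_\omega a(\omega)\m_\omega(\alpha)\geq0$. We claim that every value $\alpha=\chi(g)$ satisfies
\begin{equation}\label{eq:delta}
w(\alpha)\leq\m(\alpha)+\delta(\alpha).
\end{equation}

We may assume that $w(\alpha)>\m(\alpha)$ and use the notation of Lemma~\ref{lem:cassels}. The root of unity $\xi_1\xi_2=\alpha/\overline\alpha$ lies in $\mathbb Q(g)$, so its order has no prime factor greater than $3$. Therefore
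\[
\alpha=\gamma_1\varepsilon+\gamma_2\varepsilon^{-1},
\]
where $\gamma_1$ and $\gamma_2$ are roots of unity fixed by $\Gamma_2$, and the order $d_2\geq5$ of $\varepsilon$ is the part of $d$ prime to $6$. The average of $\alpha$ over $\Gamma_2$ is $\alpha_0=\pm(\gamma_1+\gamma_2)/\varphi(d_2)$. The characters $\omega$ with $\omega_2$ principal contribute exactly $\m(\alpha_0)$ to $\m(\alpha)$, and $\m(\alpha_0)\leq1/4$.

If $d$ is $5$ or $7$, then $\gamma_1=\gamma_2$, so $\m_\omega(\alpha)=0$ unless $\omega_2$ is an even character modulo $d$. We obtain, respectively,
\[
\delta(\alpha)=\frac25\Bigl(\frac32-\frac14\Bigr)=\frac12,\qquad
\delta(\alpha)=\frac3{14}\Bigl(\frac53-\frac19\Bigr)=\frac13.
\]
For every other $d$ we have $\varphi(d)\geq8$. Then $\m(\alpha)\geq7/4$ and $\delta(\alpha)\geq\frac16\bigl(\frac74-\frac14\bigr)=\frac14$. This proves \eqref{eq:delta}.

Next we show that the average of $a$ on $X$ is at most $1/5$. This is also its average on the image $Y$ of $X$ in $\Irr(\Gamma_2)$. In the sum of $a-1/5$ over $Y$, the principal character contributes $-1/5$. If present, the quadratic character modulo $5$ contributes $1/5$, and the two cubic characters modulo $7$ together contribute $1/35$. Every other character contributes $-1/30$. The sum could therefore be positive only if $Y$ contained the quadratic character and both cubic characters. But then $Y$ also contains two characters of order $6$, and the sum is at most $1/35-2/30<0$.

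Let $b$ be the number of values of weight $2$ at $g$. Summing \eqref{eq:delta} over $\Irr(G)$ and using \eqref{eq:frame}, we get
\[
1+2b\leq\sum_{\chi\in\Irr(G)}w(\chi(g))\leq\frac65|\Cent_G(g)|\leq\frac65k(G).
\]
Thus $\kappa(g)=1-b/k(G)>2/5$.
\end{proof}

\section*{Data Availability Statement}
The proofs rely on neither data nor computer calculations.

\end{document}
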